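# Sharp existence thresholds for entire spacelike hypersurfaces of prescribed Gauss curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Minkowski problem in $\mathbb R^{n,1}$ for $n\ge3$. We find the exact Lipschitz constant below which the two-dimensional existence theorem of Guan, Jian and Schoen extends to dimension $n$. At the critical constant we construct an incomplete entire hypersurface of constant Gauss curvature. We also determine which closed sets with a dense manifold part, including all semialgebraic sets, are the sets of lightlike directions of entire hypersurfaces of constant Gauss curvature.

## 1. Introduction

Let $B\subset\mathbb R^n$ be the open unit ball and $S=\partial B$. An *entire hypersurface* is the graph in $\mathbb R^{n,1}$ of a function $u\in C^\infty(\mathbb R^n)$ with $D^2u>0$ and $|Du|<1$. Its Gauss map is $Du$ and its Gauss curvature is
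$$K[u]=(1-|Du|^2)^{-\frac{n+2}2}\det D^2u .$$
Let $u^*$ be the Legendre transform of $u$. The asymptotic data of $u$ and its set of lightlike directions are
$$\varphi_u(q)=u^*(q)=\lim_{r\to\infty}\big(r-u(rq)\big)\quad(q\in S),\qquad E_u=S\cap\overline{Du(\mathbb R^n)} .$$

By *data* we mean a pair $(\varphi,\eta)$ of the following kind.

- The function $\varphi:S\to\mathbb R\cup\{+\infty\}$ is lower semicontinuous (lsc), and $\operatorname{dom}\varphi=\{\varphi<\infty\}$ lies in no affine hyperplane. Put $\Omega=\operatorname{int}\operatorname{conv}\operatorname{dom}\varphi$.
- The function $\eta\in C^\infty(\Omega)$ satisfies $0<\eta_-\le\eta\le\eta_+$ for constants $\eta_\pm$.

**Problem $P(\varphi,\eta)$.** Find an entire hypersurface with $Du(\mathbb R^n)=\Omega$, $K[u]=\eta(Du)$ and $\varphi_u=\varphi$.

### Previous results

Li [L] solved the problem for smooth finite $\varphi$ in all dimensions. For $\varphi\in C^2(S)$ see Ren–Wang–Xiao [RWX].

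Guan, Jian and Schoen [GJS] solved it for Lipschitz $\varphi$ when $n=2$ (their Theorem 4.5), and for smooth data on a hemisphere that are affine on the equator (Theorem 4.1). They also constructed weak, possibly non-spacelike, solutions of $K=1$ with any prescribed closed set of lightlike directions not contained in a hyperplane (Theorem 3.5). They asked for an extension of Theorem 4.5 to higher dimensions and for more general Gauss images. They also asked whether entire hypersurfaces of constant Gauss curvature must be complete.

For $n=2$, after [BBZ, BoS], Bonsante, Seppi and Smillie solved the problem for all data [BSS1]. They gave criteria for completeness and for incompleteness in [BSS2].

For $n\ge3$, Bayard and Schnürer [BaS] treated constant $\eta$ and $\varphi=0$ on the closure $E$ of an open set with $C^{1,1}$ boundary. Wang and Xiao [WX] allowed $C^{2,1}$ data on such an $E$, provided the extension by zero is still $C^{2,1}$. Bonsante and Fillastre [BF] studied data equivariant under a cocompact lattice. They obtained smooth solutions for small curvature, or when all flat pieces of the convex envelope of $\varphi$ have dimension at least $n/2$. They also showed by a Pogorelov-type example that smooth solutions need not exist.

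### New results

From now on $n\ge3$. Problem $P(\varphi,\eta)$ has at most one solution (Proposition 4). In Section 3 we define a constant $\Lambda_n$ by an explicit ODE system and prove
$$1<\Lambda_n\le 2^{1/n}\frac n{n-2}.\tag{1}$$
For $p\in\operatorname{dom}\varphi$, let $\bar\varphi_p(\alpha)$ be the mean of $\varphi$ over the points at spherical distance $\alpha$ from $p$, and put
$$m_\varphi(p)=\limsup_{\alpha\downarrow0}\frac{\bar\varphi_p(\alpha)-\varphi(p)}{\alpha}.$$
Lipschitz constants refer to spherical distance. We write $y=(\xi,y_n)\in\mathbb R^{n-1}\times\mathbb R$.

**Theorem A (sharp Lipschitz threshold).**

1. If $\varphi$ is finite and $\eta_+^{1/n}m_\varphi(p)<\Lambda_n$ for every $p\in S$, then $P(\varphi,\eta)$ is solvable.
2. Suppose $\varphi=\varphi_0+\varphi_1$, where $\varphi_0\in C^1(S)$, $\varphi_1$ is $L$-Lipschitz, and $\eta_+^{1/n}L<\Lambda_n$. Then the solution exists and is complete.
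3. For $\eta\equiv1$ and the $\Lambda_n$-Lipschitz function $\varphi=\Lambda_n|\xi|$, there is no solution.

Thus $C^1$ data are solvable for every $\eta$. If $\eta\le1$, then $1$-Lipschitz data are solvable in every dimension, and by (1) no larger constant has this property.

**Theorem B (incompleteness).** For $\eta\equiv1$ and the $\Lambda_n$-Lipschitz function $\varphi=\Lambda_n|\xi|-|\xi|^{11/10}$, the solution exists and is incomplete.

Call a closed set $E\subset S$ *tame* if it has a dense, relatively open subset $E_0$ that is locally a $C^2$ submanifold, of possibly varying dimension. Closed semialgebraic sets are tame, as are closures of arbitrary open sets.

**Theorem C (lightlike directions).** Let $E$ be tame and not contained in a hyperplane. The following are equivalent.

- (a) $E=E_u$ for an entire hypersurface with $K[u]\equiv1$.
- (b) $E=E_u$ for an entire hypersurface with $\inf K[u]>0$.
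- (c) $E_0$ has dimension at least $\frac n2-1$ at each of its points.
- (d) There is $\varphi$ with $\overline{\operatorname{dom}\varphi}=E$ such that $P(\varphi,\eta)$ is solvable for every $\eta$.

Even without tameness, (b) fails if a nonempty relatively open part of $E$ lies in a $C^2$ submanifold of dimension less than $\frac n2-1$. In particular, it fails if $E$ has an isolated point.

For example, a smooth embedded closed curve in $S$ that lies in no hyperplane always occurs when $n=3,4$, and never when $n\ge5$. When (b) fails, the weak solution of [GJS, Theorem 3.5] cannot be a smooth spacelike solution.

**Theorem D ($C^1$ domains).** Let $E$ be the closure of a nonempty open subset of $S$ with $C^1$ boundary. Let $\varphi\in C^1(E)$ and $\varphi=+\infty$ off $E$. Then $P(\varphi,\eta)$ is solvable for every $\eta$. This fails for Lipschitz boundaries, even with $\varphi|_E=0$ and $\eta\equiv1$.

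**Theorem E (dimensions three and four).** Let $n\in\{3,4\}$ and let $\varphi:S\to\mathbb R$ be Lipschitz. Then $P(\varphi,\eta)$ is solvable for every $\eta$ if and only if there is no point $p$, affine function $\ell$ and constant $c>0$ with
$$\ell(p)=\varphi(p),\qquad \varphi(q)\ge\ell(q)+c|q-p|\quad\text{for }q\text{ near }p.$$

Theorem C does not classify all closed sets. For instance, it leaves general Cantor sets open.

### Sources of the methods

The use of convex envelopes as boundary values follows [BSS1]. Our half-space barriers replace the symmetric solutions of [GJS]. The singular barriers are boost-invariant versions of the examples of Pogorelov and Caffarelli [C2]; Pogorelov's example was brought to this problem in [BF]. The role of the dimension $n/2$ goes back to [C2], and our volume arguments adapt Mooney's proof of that result [M].

Slopes at flat boundary pieces are the subject of a recent preprint of Nie [N], whose text I have not been able to consult. I claim no priority for the flat-face argument in Lemma 7, or for Theorem C when $E$ is finite.

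## 2. Tools

Put $\sigma=\sqrt{1-|y|^2}$ and $\omega=\sigma^{-n-2}$. The Legendre transform turns $K[u]=\eta(Du)$ into
$$\det D^2u^*=\omega/\eta .$$
An affine function $\ell$ *supports* $w$ at $y$ if $\ell\le w$ and $\ell(y)=w(y)$. For an entire hypersurface, **no affine function supports $u^*$ at a point $p\in S$**, because its slope $x$ would satisfy $Du(x)=p$.

When working at $p\in S$, we rotate so that $p=e_n$ and set $t=1-y_n$. Then $\sigma^2\le2t$ in $B$, and $t=|q-p|^2/2$ for $q\in S$.

Equations and inequalities for $\det D^2w$, with $w$ convex, are meant in the Alexandrov sense. We use the following standard facts; see [F].

**(F1)** If $\det D^2w_1\ge\det D^2w_2$ in a bounded convex open set, and $\limsup(w_1-w_2)\le0$ at its boundary, then $w_1\le w_2$. The Dirichlet problem on a bounded strictly convex domain is solvable for a finite measure and continuous boundary values. Monge–Ampère measures converge weakly under locally uniform convergence.

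**(F2)** For a continuous function $f\ge0$, the inequality $\det D^2w\ge f$ holds if and only if it holds for the pointwise Hessian almost everywhere. It is preserved by adding a convex function. By concavity of $\det^{1/n}$, it is also preserved by convex combinations.

**(F3)** (Caffarelli [C1].) Suppose $\det D^2w$ lies locally between positive constants in a convex open set. Then the contact set of a supporting affine function is a single point or has no extreme point in that open set. Strictly convex solutions with smooth positive right-hand side are smooth.

**Lemma 1.** Let $w$ be convex on the interior of a convex body $Q$, with $0\le w\le H$ and $\det D^2w\ge\mu>0$. Then $\mu|Q|^2\le C_nH^n$.

*Proof.* By John's lemma, after a volume-preserving affine map we have $B_r\subset Q\subset \overline B_{nr}$. Subgradients on $B_{r/2}$ have length at most $2H/r$. Hence $\mu(r/2)^n\le(2H/r)^n$. ∎

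Let $g$ be the Klein metric on $B$, and write $w=\sigma h$. Then $D^2w=\sigma(\nabla^2h-hg)$, so
$$\det D^2w=\omega\,{\det}_g(\nabla^2h-hg).$$
In particular $\det D^2(-\sigma)=\omega$. Suppose $h=h(\theta)$, where $\theta>0$ is the hyperbolic distance from a totally geodesic $d$-plane. Then $\nabla^2h-hg$ has eigenvalues
$$h''-h,\qquad h'\coth\theta-h,\qquad h'\tanh\theta-h,\tag{2}$$
with multiplicities $1$, $n-d-1$ and $d$.

**Lemma 2.** Let $u$ define an entire hypersurface and let $Q\subset\overline B$ be a convex body. Suppose $K[u]\ge\kappa>0$ wherever $Du\in\operatorname{int}Q$. Let $w\in C(Q)$ be convex, with $\det D^2w\ge\omega/\kappa$ in $\operatorname{int}Q$ and $w\le u^*$ on $\partial Q$. Then $w\le u^*$ on $Q$.

*Proof.* Otherwise, for small $\varepsilon>0$, the lsc function $u^*-w+\varepsilon\sigma$ has a negative minimum at an interior point $y_0$. Since $w-\varepsilon\sigma$ is convex, $u^*$ has a subgradient at $y_0$. So $y_0\in Du(\mathbb R^n)$, and near $y_0$ the function $u^*$ is smooth with $\det D^2u^*\le\omega/\kappa$.

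Because $D^2(-\sigma)\ge I$, the function $\tilde w=w-\varepsilon\sigma-\frac\varepsilon2|y-y_0|^2$ is convex and satisfies $\det D^2\tilde w\ge\omega/\kappa$. But $u^*-\tilde w$ has a strict minimum at $y_0$. This contradicts (F1) on a small ball. ∎

## 3. Singular barriers and the constant $\Lambda_n$

Let $1\le d<n/2$, and let $y''$ be the component of $y$ orthogonal to a fixed $d$-dimensional linear subspace. The hyperbolic distance $\theta$ from that subspace satisfies $\sinh\theta=|y''|/\sigma$.

Let $R>0$ be continuous on $(0,\infty)$, integrable near $0$ and bounded near $\infty$. Define
$$\rho(\theta)=\int_0^\theta R(\tau)\cosh\tau\,d\tau,\qquad f(\theta)=\int_0^\theta R(\tau)\sinh\tau\,d\tau,\qquad A_R=\int_0^\infty R(\tau)e^{-\tau}d\tau,$$
$$h(\theta)=\int_0^\theta R(\tau)\sinh(\theta-\tau)\,d\tau=\rho\sinh\theta-f\cosh\theta .$$

**Lemma 3.** The function $w_R=\sigma h(\theta)$ extends to a continuous convex function on $\overline B$. It satisfies $0\le w_R\le A_R|y''|$, with $w_R=A_R|y''|$ on $S$. Moreover $h(\theta)=o(\theta)$ as $\theta\to0$, and
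$$\det D^2w_R=R\Big(\frac{\rho}{\sinh\theta}\Big)^{n-d-1}\Big(\frac f{\cosh\theta}\Big)^d\,\omega\quad\text{in }B.\tag{3}$$

*Proof.* We have $h'=\rho\cosh\theta-f\sinh\theta$, so $(h/\sinh\theta)'=f/\sinh^2\theta>0$. The quotient $h/\sinh\theta$ lies between $0$ and $\rho$, so it tends to $0$ as $\theta\to0$. By monotone convergence it tends to $A_R$ as $\theta\to\infty$. Since $w_R=|y''|\,h/\sinh\theta$, the bounds, continuity and boundary values follow.

The eigenvalues (2) are $R$, $\rho/\sinh\theta$ and $f/\cosh\theta$. So $w_R$ is locally convex and satisfies (3) off $\{y''=0\}$. This subspace has codimension at least two, so $w_R$ is convex by continuity. On the subspace $w_R$ is differentiable with gradient zero, so no Monge–Ampère mass lies there. ∎

**An explicit subsolution.** Take
$$R_d=\Big(\frac{\cosh\theta}{\cosh\theta-1}\Big)^{d/n},$$
which is integrable near $0$ because $2d<n$. Since $R_d$ is decreasing, $\rho\ge R_d\sinh\theta$ and $f\ge R_d(\cosh\theta-1)$. Thus (3) gives
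$$\det D^2w_{R_d}\ge\omega.\tag{4}$$

**The critical solution.** Take $d=1$ and $y''=\xi$. Consider the system
$$\rho^{n-2}f\rho'=\sinh^{n-2}\theta\,\cosh^2\theta,\qquad \rho^{n-2}ff'=\sinh^{n-1}\theta\,\cosh\theta,\qquad \rho(0)=f(0)=0.\tag{5}$$
Let $X$ be the set of continuous functions on $(0,\infty)$ with $f\asymp\cosh\theta\,\tanh^{2-2/n}\theta$. Here $\asymp$ means that the ratio lies between positive constants. The set $X$ is complete for the metric $\sup|\log(f_1/f_2)|$. For $f\in X$ put
$$\rho_f=\Big((n-1)\int_0^\theta\frac{\sinh^{n-2}\tau\,\cosh^2\tau}{f}\,d\tau\Big)^{\frac1{n-1}},\qquad Tf=\Big(2\int_0^\theta\frac{\sinh^{n-1}\tau\,\cosh\tau}{\rho_f^{\,n-2}}\,d\tau\Big)^{\frac12}.$$
Comparing orders at $0$ and $\infty$ gives $\rho_f\asymp\cosh\theta\,\tanh^{1-2/n}\theta$ and $Tf\in X$. The map $T$ preserves order and is homogeneous of degree $\frac{n-2}{2(n-1)}<1$, so it is a contraction.

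Its fixed point gives the unique positive solution of (5) with $f\in X$. Set
$$R_*=\frac{\sinh^{n-2}\theta\,\cosh\theta}{\rho^{n-2}f}\asymp\tanh^{-2/n}\theta .$$
Then $\rho'=R_*\cosh\theta$ and $f'=R_*\sinh\theta$. **Define**
$$\Lambda_n=A_{R_*}=\lim_{\theta\to\infty}\big(\rho(\theta)-f(\theta)\big).$$
By Lemma 3, the function $w_*=w_{R_*}=\sigma h_*(\theta)$ satisfies
$$\det D^2w_*=\omega,\qquad w_*\ge0,\qquad w_*|_S=\Lambda_n|\xi|,\qquad h_*(\theta)\asymp\theta^{2-2/n}\ \text{ as }\theta\to0.\tag{6}$$

*Proof of (1).* If $A_{R_1}<\Lambda_n$, then (4) and (F1) give $w_{R_1}+(\Lambda_n-A_{R_1})|\xi|\le w_*$. This contradicts $h_*=o(\theta)$. Hence
$$\Lambda_n\le A_{R_1}=\int_0^1\Big(\frac{1+x^2}{(1-x)^2}\Big)^{1/n}dx\le2^{1/n}\frac n{n-2}.$$
For $R\equiv1$ we have $h=\cosh\theta-1$, $A_R=1$ and $\det D^2w_R\le\omega$. If $\Lambda_n\le1$, then (F1) gives $h_*\le\cosh\theta-1$, contradicting (6). ∎

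## 4. Reduction to a condition on the sphere

For $y\in\overline B$, let $\hat\varphi(y)$ be the minimum of $\sum\lambda_i\varphi(q_i)$ over convex combinations $y=\sum\lambda_iq_i$ of points of $S$. Put $\hat\varphi=+\infty$ off $\overline B$.

By Carathéodory's theorem and compactness, the minimum is attained and $\hat\varphi$ is lsc and convex. Hence $\hat\varphi$ is the supremum of the affine functions that are at most $\varphi$ on $S$. It equals $\varphi$ on $S$, and the interior of its domain is $\Omega$. If $\varphi$ is finite and continuous, then $\hat\varphi\in C(\overline B)$.

The minimum formula has the following consequence.

$(*)$ An affine function that supports $\hat\varphi$ at some point also supports it at a point of $S$.

**Proposition 4.** For any data there is a unique lsc convex function $v$ on $\mathbb R^n$ such that $v=\hat\varphi$ off $\Omega$, $\det D^2v=\omega/\eta$ in $\Omega$, and $v-\hat\varphi\to0$ at $\partial\Omega$. It satisfies
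$$\hat\varphi-\eta_-^{-1/n}\sigma\le v\le\hat\varphi\quad\text{on }\overline B.\tag{7}$$
Problem $P(\varphi,\eta)$ is solvable if and only if $\partial v(p)=\emptyset$ for every $p\in S$. In that case its only solution is $u=v^*$.

*Proof. Boundary barriers.* Let $H=\{\nu\cdot y<\beta\}$ be a half-space containing $\Omega$, with $|\nu|=1$ and $|\beta|<1$. Put $a_H=(\beta-\nu\cdot y)/\sqrt{1-\beta^2}$. The hyperbolic distance from $\partial H$ satisfies $\sinh\theta=a_H/\sigma$.

For $h=-\sinh^{1/n}\theta$ and $d=n-1$, the eigenvalues (2) satisfy
$$h''-h\ge\tfrac1n\big(1-\tfrac1n\big)\sinh^{\frac1n-2}\theta\,\cosh^2\theta,\qquad h'\tanh\theta-h=\big(1-\tfrac1n\big)\sinh^{\frac1n}\theta .$$
Their product, with multiplicities, is at least $\frac1n(1-\frac1n)^n$. So for a suitable $C=C(n,\eta_-)$, the function
$$b_H=-C\,a_H^{1/n}\sigma^{1-1/n}$$
is convex on $B\cap H$ and satisfies $\det D^2b_H\ge\omega/\eta_-$. The same holds on $B$ for $b_0=-\eta_-^{-1/n}\sigma$.

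Let $b$ be the supremum on $\Omega$ of $b_0$ and all the $b_H$. Then $b\le0$ and $b\to0$ at $\partial\Omega$. To see the latter, use $b_0$ at points of $S$ and a supporting half-space at the other boundary points.

*Construction of $v$.* By $(*)$, every subgradient of $\hat\varphi$ at a point of $\Omega$ lies in the null set where $\hat\varphi^*$ is not differentiable. So $\det D^2\hat\varphi=0$ in $\Omega$.

Exhaust $\Omega$ by strictly convex domains $\Omega_j\Subset\Omega$. Solve $\det D^2v_j=\omega/\eta$ in $\Omega_j$ with $v_j=\hat\varphi$ on $\partial\Omega_j$. Compare $v_j$ with $\hat\varphi$, and with $\ell+b_0$ and $\ell+b_H$ for all affine $\ell\le\varphi$. This gives $\hat\varphi+b\le v_j\le\hat\varphi$.

A subsequence converges locally uniformly to a solution $v$ in $\Omega$ with the same bounds. Boundary values of lsc convex functions are limits along segments from the interior, so the lsc extension of $v$ equals $\hat\varphi$ on $\partial\Omega$. Uniqueness follows from (F1).

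*Sufficiency.* Suppose $v$ has no subgradient on $S$. An affine function supporting $v$ at a point of $\partial\Omega$ also supports $\hat\varphi$ there. By $(*)$ it would support $v$ at a point of $S$. Hence every contact set of $v$ is a compact subset of $\Omega$.

By (F3), each contact set is a point and $v$ is smooth in $\Omega$. Every $x\in\mathbb R^n$ is a subgradient of $v$ somewhere, since $v-x\cdot y$ attains its minimum. So $Dv:\Omega\to\mathbb R^n$ is a diffeomorphism, and $v^*$ solves the problem.

*Necessity and uniqueness.* Let $u$ be a solution. Then $u^*\le\hat\varphi$ by convexity, and $u^*=+\infty$ off $\overline\Omega$. For affine $\ell\le\varphi$, Lemma 2 gives $u^*\ge\ell+b_0$.

If $\overline\Omega\subset H$, Lemma 2 on $\overline B\cap\overline H$ also gives $u^*\ge\ell+b_H$. By continuity in $\beta$, this inequality holds on $\Omega$ whenever $\Omega\subset H$. Thus $\hat\varphi+b\le u^*\le\hat\varphi$ in $\Omega$, so $u^*=v$. In particular $v$ has no subgradient on $S$. ∎

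## 5. Three tests at a point of the sphere

The first test is sharp. It averages over rotations and then compares with $w_*$.

**Lemma 5.** Let $p=e_n$ and $\kappa>0$.

(a) Let $w:\overline B\to\mathbb R\cup\{+\infty\}$ be lsc, convex and finite at $p$. Suppose $\det D^2w\ge\omega/\kappa$ near $p$ in the interior of its domain. If $\kappa^{1/n}m_{w|_S}(p)<\Lambda_n$, then $\partial w(p)=\emptyset$.

(b) Suppose that near $p$ we have $\eta\ge\kappa$ and $\varphi\ge\ell+\kappa^{-1/n}\Lambda_n|\xi|$, where $\ell$ is affine and $\ell(p)=\varphi(p)$. Then $P(\varphi,\eta)$ has no solution.

*Proof.* (a) Suppose $\ell$ supports $w$ at $p$. Replace $w$ by $\kappa^{1/n}(w-\ell)\ge0$, and let $\bar w$ be its average under $O(n-1)$ acting on $\xi$. The spherical means of $\ell$ about $p$ are $\ell(p)+O(\alpha^2)$. So there are $A\in(0,\Lambda_n)$ and a small cap $Q=\overline B\cap\{t\le t_0\}$ such that
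$$\bar w\le A|\xi|\quad\text{on }Q\cap S.$$
In particular $w$ is finite on a dense subset of $Q\cap S$, hence on $\operatorname{int}Q$. By (F2) and weak continuity, $\det D^2\bar w\ge\omega$ there.

By convexity, $\bar w$ is finite at the centre $y_0=(1-t_0)p$ of the base of $Q$. Choose $C\ge0$ with $\bar w(y_0)\le Ct_0$. Every point of $Q$ lies on a segment from $y_0$ to $Q\cap S$, and $A|\xi|+Ct$ is affine on such segments. Hence
$$\bar w\le A|\xi|+Ct\quad\text{on }Q.$$
For large $C'$ we have $\Lambda_n|\xi|+Ct\le w_*+C't$ on $\partial Q$. Therefore (F1) gives
$$(\Lambda_n-A)|\xi|\le\bar w+(\Lambda_n-A)|\xi|\le w_*+C't\quad\text{in }\operatorname{int}Q.$$

Divide by $\sigma$ and let $y\to p$ with $\theta$ fixed. Since $t\le1-y_n^2=\sigma^2\cosh^2\theta$, we obtain
$$(\Lambda_n-A)\sinh\theta\le h_*(\theta)\quad\text{for all }\theta>0.$$
This contradicts $h_*=o(\theta)$.

(b) Suppose $u$ is a solution. For a small cap $Q$ and large $C$, we have $u^*\ge\ell+\kappa^{-1/n}w_*-Ct$ on $\partial Q$. By Lemma 2 this holds on $Q$. So $\ell-Ct$ supports $u^*$ at $p$, which is impossible. ∎

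The other two tests hold for every $\eta$. In both, $v$ is the function of Proposition 4 and
$$k=\lceil n/2\rceil-1 .$$
If $\ell$ supports $v$ at $p$, then in the coordinates $(\xi,t)$ the function $w=v-\ell$ satisfies
$$w\ge0,\qquad w(0,0)=0,\qquad \det D^2w\ge c\,t^{-\frac{n+2}2}\ \text{ in }\operatorname{int}\operatorname{dom}w.\tag{8}$$

**Lemma 6.** Suppose $p$ lies in a $C^2$ submanifold $N\subset S$, without boundary and of dimension at least $\frac n2-1$, on which $\varphi$ is finite and $C^2$. Then $\partial v(p)=\emptyset$.

*Proof.* We may assume $\dim N=k$. Suppose $\ell$ supports $v$ at $p$, and put $w=v-\ell$. Split $\xi=(\xi',\xi'')$ with $\xi'\in T_pN$. Since $w|_N$ has a minimum at $p$, on $N$ near $p$ we have
$$t\asymp|\xi'|^2,\qquad|\xi''|\le Ct,\qquad w\le Ct.\tag{9}$$

For $z>0$ define $W(x,z)=z\,w(x/z,1/z)$. By (8), $W$ is convex, nonnegative and nonincreasing in $z$. In the interior of its domain, almost everywhere,
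$$\det D^2W=z^{-n-2}(\det D^2w)(x/z,1/z)\ge c\,z^{-\frac{n+2}2}.\tag{10}$$

*Step 1: a region where $W$ is bounded.* By (9), the points $(x,z)=(\xi/t,1/t)$ coming from $N\setminus\{p\}$ near $p$ satisfy $|x''|\le C$, $z\le C|x'|^2$ and $W\le C$. Moving $\xi'$ along rays shows that $x'$ takes every sufficiently large value.

By convexity and monotonicity, for every $X'\in\mathbb R^k$ there is therefore an $X''$ with
$$|X''|\le C,\qquad W\big(X',X'',C(1+|X'|^2)\big)\le C.$$
Take convex combinations of these points, with a fixed small weight, and the points of a fixed ball on which $W$ is bounded. The freedom in the ball absorbs the bounded term $X''$. Using monotonicity again, we obtain an open ball $U\subset\mathbb R^{n-1-k}$ and a constant $C_0$ such that
$$0\le W\le C_0\quad\text{on }\{x''\in U,\ z\ge C_0(1+|x'|^2)\}.\tag{11}$$

*Step 2: normalization.* The limit $G(x)=\lim_{z\to\infty}W(x,z)$ is convex and bounded on $\mathbb R^k\times U$. It therefore depends only on $x''$. The convergence is locally uniform.

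By Alexandrov's theorem, $G$ is twice differentiable at some point of $U$. Translate that point to $0$ and subtract the tangent affine function of $G$ from $W$. Now $W\ge G\ge0$ for $x''\in U$, and $G\le C_1|x''|^2$ near $0$ for some $C_1>0$. Monotonicity and the lower bound in (10) persist, and so does (11) with a larger $C_0$.

*Step 3: a large box.* Fix a small $\delta>0$. Choose $z_1$ with $W(0,x'',z_1)\le2C_1\delta^2$ for $|x''|\le\delta$. For large $Z$, $|x'|\le\delta\sqrt Z$ and $|x''|\le\delta$, consider the point
$$(1-\delta^2)\,(0,x'',z_1)+\delta^2\,\big(\delta^{-2}x',\,x'',\,C_0(1+\delta^{-2}Z)\big).$$
It has the form $(x',x'',z)$ with $z\le2C_0Z$. By (11) and convexity, $W\le(2C_1+C_0)\delta^2$ there. By monotonicity, the same bound holds on
$$Q=\{|x'|\le\delta\sqrt Z,\quad|x''|\le\delta,\quad2C_0Z\le z\le3C_0Z\}.$$
Since $|Q|=c\,\delta^{n-1}Z^{1+k/2}$, Lemma 1 and (10) give
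$$Z^{k+1-n/2}\le C\delta^2,$$
with $C$ independent of $\delta$ and $Z$. The left side is at least $1$, so this is false for small $\delta$. ∎

**Lemma 7.** Let $\ell$ be affine with $\ell(p)=\varphi(p)$. Suppose there are numbers $r_j\downarrow0$, a basis $\zeta_1,\dots,\zeta_{n-1}$ of $p^\perp$, and points $q_j^i\in S$ with $(q_j^i-p)/r_j\to\zeta_i$, such that
$$(\varphi-\ell)(q_j^i)=O(r_j)\ \text{ for all }i,\qquad(\varphi-\ell)(q_j^i)=o(r_j)\ \text{ for }i\le k.$$
Then $\ell$ does not support $v$ at $p$.

*Proof.* Suppose it does, and put $w=v-\ell$. The functions $w_j(\xi,t)=r_j^{-1}w(r_j\xi,r_j^2t)$ satisfy (8) with the same constant.

The rescaled points $q_j^i$ converge to $(\zeta_i,|\zeta_i|^2/2)$. Along a segment from $p$ to a point of $\Omega$ we have $w\le Ct$. So $w_j\to0$ along some sequence of points converging to $(0,1)$.

Let $\Sigma$ be the simplex with vertices $(0,0)$, $(0,1)$ and $(\zeta_i,|\zeta_i|^2/2)$, $1\le i\le n-1$. A subsequence of $w_j$ converges locally uniformly in $\operatorname{int}\Sigma$ to a convex function $W$ with $\det D^2W\ge c>0$.

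Let $F$ be the face spanned by $(0,0)$, $(0,1)$ and the vertices with $i\le k$. Its dimension is $d=k+1\ge n/2$. Choose affine coordinates $(a,b)\in\mathbb R^d\times\mathbb R^{n-d}$ in which $\Sigma$ is the standard simplex and $F=\Sigma\cap\{b=0\}$. The bounds at the vertices give $0\le W\le C|b|$.

Let $(a_0,0)$ be the barycentre of $F$. Put $P_\tau=(a_0,\tau\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$, and let $\ell_\tau$ support $W$ at $P_\tau$. The slopes of $\ell_\tau$ are bounded, since $0\le W\le C\tau$ on a ball of radius $c\tau$ about $P_\tau$.

Along a sequence $\tau\to0$ we thus have $\ell_\tau\to\ell_0\le W$, with $\ell_0(a_0,0)=0$. Since $\ell_0\le0$ on $F$, it vanishes on $F$. Also $\ell_\tau(a_0,0)\le0$, so
$$W(P_\tau)\le\tau\,D_b\ell_\tau\cdot\mathbf 1=\ell_0(P_\tau)+o(\tau).$$
Replace $W$ by $W-\ell_0$. Then still $0\le W\le C|b|$, and $W(P_\tau)=o(\tau)$ along the sequence.

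Given a small $\varepsilon>0$, choose a small $\tau$ with $W(P_\tau)\le\varepsilon\tau$. Let $Q$ be the convex hull of $P_\tau$ and $\Sigma\cap\{|b|\le\varepsilon\tau\}$. Then $0\le W\le C\varepsilon\tau$ in $\operatorname{int}Q$, and $|Q|\ge c\,\tau(\varepsilon\tau)^{n-d-1}$. Lemma 1 gives
$$\varepsilon^{-2}\le C(\varepsilon\tau)^{2d-n}\le C,$$
which is false for small $\varepsilon$. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

Part 1 follows from Lemma 5(a) and Proposition 4. Part 3 follows from Lemma 5(b). In part 2 we have $m_\varphi\le L$ everywhere, so the solution $M=\operatorname{graph}v^*$ exists. It remains to prove that $M$ is complete.

A time-orientation-preserving Lorentz transformation $\gamma$ acts on $\overline B$ by $\gamma(y,1)=D_\gamma(y)(\bar\gamma y,1)$, where $D_\gamma(y)>0$. The Legendre transform associated with $\gamma^{-1}M$ is $D_\gamma\cdot(v\circ\bar\gamma)$.

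Given $y\in B$, rotate so that $y$ lies on the ray from $0$ to $p=e_n$. Let $\gamma$ be the boost along this axis with $\bar\gamma(0)=y$. Let $\ell$ be the affine function with $\ell(p)=\varphi(p)$ whose slope is the spherical gradient of $\varphi_0$ at $p$. Put
$$v_y=D_\gamma\cdot\big((v-\ell)\circ\bar\gamma\big).$$
This is the Legendre transform associated with a congruent copy of $M$.

**Claim.** There is $\delta>0$ such that, for all $y\in B$ and $|z|=\frac12$,
$$v_y(z)-v_y(0)-Dv_y(0)\cdot z\ge\delta.\tag{12}$$

Suppose the left side tends to zero along a sequence $(y_j,z_j)$. Since $v$ is strictly convex, $|y_j|\to1$.

Let $\psi_j$ be the corresponding rotated functions $\varphi-\ell$. They vanish at $p$ and are uniformly Lipschitz. Their Lipschitz constants on the $\alpha$-neighbourhood of $p$ are at most $L+o(1)$ as $\alpha\to0$, uniformly in $j$.

Use the stereographic coordinate $x=\xi/(1+q_n)$ on $S$. Then $1+q_n=2/(1+|x|^2)$, and the spherical length element is $(1+q_n)|dx|$. The boosts act by $x\mapsto\lambda_jx$ with $\lambda_j\to0$. The boundary values of $v_{y_j}$ are
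$$\phi_j=(1+q_n)\Phi_j(x),\qquad\Phi_j(x)=\frac{1+\lambda_j^2|x|^2}{2\lambda_j}\,\psi_j(\lambda_jx).$$
On each bounded set, $\Phi_j$ has Euclidean Lipschitz constant at most $L+o(1)$. Globally, $|\Phi_j(x)|\le C(|x|+\lambda_j|x|^2)$. So a subsequence of $\phi_j$ converges uniformly on $S$ to a continuous function $\phi=(1+q_n)\Phi(x)$, where $\Phi$ is $L$-Lipschitz on $\mathbb R^{n-1}$.

At a point with coordinate $x_0$, write $\phi$ as the sum of the affine function $(1+q_n)\Phi(x_0)$ and $(1+q_n)(\Phi(x)-\Phi(x_0))$. This shows that $m_\phi\le L$ on $S\setminus\{-p\}$.

By (7), a further subsequence of $v_{y_j}$ converges locally uniformly to a convex function $v_\infty\in C(\overline B)$ with boundary values $\phi$. It satisfies
$$\omega/\eta_+\le\det D^2v_\infty\le\omega/\eta_- .$$
By the choice of $(y_j,z_j)$, some contact set of $v_\infty$ contains $0$ and a point of norm $\frac12$. This contact set has at least two extreme points, and by (F3) they all lie on $S$. So $v_\infty$ has a subgradient at a point of $S\setminus\{-p\}$. This contradicts Lemma 5(a) and proves the claim.

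Now take a path on $M$ that starts at the point with Gauss image $y$. Stop it when its Gauss image first reaches hyperbolic distance $\operatorname{artanh}\frac12$ from $y$. In the copy of $M$ given by $v_y$, the graph has slope at most $\frac12$ along this path. The horizontal projections of its endpoints are $Dv_y(0)$ and $Dv_y(z)$, with $|z|=\frac12$.

By (12) and convexity, these projections are at least $2\delta$ apart. So the path has length at least $\sqrt3\,\delta$. The Gauss map is a diffeomorphism onto $B$, so every divergent path contains infinitely many consecutive such pieces. Hence $M$ is complete. ∎

### Proof of Theorem B

Since $\Lambda_n>1$, the function $r\mapsto\Lambda_nr-r^{11/10}$ is $\Lambda_n$-Lipschitz on $[0,1]$. Hence $\varphi$ is $\Lambda_n$-Lipschitz.

Let $v\in C(\overline B)$ be given by Proposition 4. By uniqueness, $v$ is invariant under $O(n-1)$ and under $y_n\mapsto-y_n$. The functions $|\xi|^{11/10}$ and $-(1-y_n^2)^{11/20}$ are convex, so (F1), (F2) and (6) give
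$$w_*-(1-y_n^2)^{11/20}\le v\le w_*-|\xi|^{11/10}.\tag{13}$$

Away from $\pm e_n$ the function $\varphi$ is smooth, so Lemma 5(a) excludes subgradients at those points of $S$. Suppose $v$ has a subgradient at $e_n$. Averaging it over $O(n-1)$ gives $v\ge-Ct$.

Approach $e_n$ through points with $\theta=\sigma^{1/2}$. At these points
$$t\le C\sigma^2,\qquad w_*\le C\sigma^{2-1/n}\le C\sigma^{5/3},\qquad|\xi|\ge\sigma^{3/2}.$$
Then (13) gives $-C\sigma^2\le C\sigma^{5/3}-\sigma^{33/20}$. This is false for small $\sigma$, because $\frac{33}{20}<\frac53$. The same argument applies at $-e_n$. By Proposition 4, the solution exists.

Put $\chi(\tau)=v(0,\tau)$. This function is even and convex, and (13) gives $-(1-\tau^2)^{11/20}\le\chi\le0$. Hence
$$0\le\chi'(\tau)\le C(1-\tau)^{-9/20}\quad\text{for }0\le\tau<1.$$
The curve on the hypersurface with Gauss image $\tau e_n$, $0\le\tau<1$, is divergent. Its horizontal projection is $\chi'(\tau)e_n$. Splitting the integral dyadically in $1-\tau$, its length is
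$$\int_0^1\sqrt{1-\tau^2}\,\chi''(\tau)\,d\tau\le C\sum_{j\ge0}2^{-j/2}\,2^{9j/20}<\infty .$$
So the hypersurface is incomplete. ∎

### Proof of Theorem C

The implications (d)⇒(a)⇒(b) are immediate.

*(c)⇒(d).* The set $U=S\setminus(E\setminus E_0)$ is open. Choose a smooth function $F:U\to[0,\infty)$ with compact sublevel sets. Put $\varphi=F$ on $E_0=E\cap U$ and $\varphi=+\infty$ elsewhere. Then $\varphi$ is lsc, and Lemma 6 applies at every point of its domain. Proposition 4 gives (d).

*The final assertion, which contains (b)⇒(c).* Let $K[u]\ge\kappa>0$, and put $\varphi=\varphi_u$ and $E=E_u$. For every affine $\ell\le\varphi$, Lemma 2 gives $u^*\ge\ell-\kappa^{-1/n}\sigma$ on $\overline B$. Hence $\operatorname{dom}u^*$ lies in the closed convex hull of $\operatorname{dom}\varphi$. Since $\overline{\operatorname{dom}u^*}=\overline{Du(\mathbb R^n)}$, it follows that $E=\overline{\operatorname{dom}\varphi}$.

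Suppose $U\subset S$ is open and $\emptyset\ne E\cap U\subset N$, where $N$ is a $C^2$ submanifold of dimension less than $\frac n2-1$. Pick $p_0\in U\cap\operatorname{dom}\varphi$. For large $j$, the function $\varphi(q)+j(1-p_0\cdot q)$ attains its minimum on $S$ at a point $p\in U\cap\operatorname{dom}\varphi$. So there is an affine $\ell\le\varphi$ with $\ell(p)=\varphi(p)$.

The subspace $\mathbb Rp\oplus T_pN$ has dimension $d$ with $1\le d<n/2$. Let $y''$ be the component orthogonal to it. Then $|y''|\le Ct$ on $E$. Near $p$ this holds because $N$ is $C^2$, and elsewhere because $t$ is bounded below. For large $C'$ we therefore have
$$\ell-C't+\kappa^{-1/n}w_{R_d}\le\varphi\quad\text{on }S.$$
By (4) and Lemma 2, the left side is at most $u^*$ on $\overline B$. Since $w_{R_d}\ge0$, the affine function $\ell-C't$ supports $u^*$ at $p$. This is impossible. ∎

### Proof of Theorem D

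At interior points of $E$ we have $m_\varphi=0$, so Lemma 5(a) applies.

Suppose $\ell$ supports $v$ at $p\in\partial E$. Then $\varphi-\ell$ is $C^1$ on $E$ and has a minimum at $p$. Its derivative therefore vanishes on $T_p\partial E$, which has dimension $n-2\ge k$. Lemma 7, applied with a basis of $T_p\partial E$ followed by the inward normal, gives a contradiction. By Proposition 4, the problem is solvable.

For the last assertion, take a Lipschitz domain that near $p=e_n$ is $\{\xi_1\ge\frac12|\xi|\}$. Let $\varphi|_E=0$ and $\eta\equiv1$. Then $\varphi\ge-2\Lambda_n\xi_1+\Lambda_n|\xi|$ near $p$, and Lemma 5(b) applies. ∎

### Proof of Theorem E

If $p$, $\ell$ and $c$ exist, then Lemma 5(b) excludes a solution for every constant $\eta\ge(\Lambda_n/c)^n$.

Suppose they do not exist, and suppose $\ell$ supports $v$ at some $p\in S$. Then $\varphi-\ell\ge0$. By hypothesis there are points $q_j\to p$, $q_j\ne p$, with $(\varphi-\ell)(q_j)=o(r_j)$, where $r_j=|q_j-p|$. Pass to a subsequence along which $(q_j-p)/r_j\to\zeta_1$, and complete $\zeta_1$ to a basis of $p^\perp$.

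For $n=3,4$ we have $k=1$. The Lipschitz condition supplies the $O(r_j)$ bounds in the other directions, so Lemma 7 gives a contradiction. By Proposition 4, $P(\varphi,\eta)$ is solvable for every $\eta$. ∎
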